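# No way around: explicit diffeomorphism violation and discontinuities beyond the linearized limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimal gravitational effective field theory with explicit diffeomorphism violation, keeping all six curvature couplings and all components of the constant coefficients $u$, $s_{\mu\nu}$ and $t_{\alpha\beta\gamma\delta}$. Part of this theory is known to be discontinuous with General Relativity, while a "detailed balance" among the couplings removes the discontinuity from the linearized equations. We show that no choice of couplings escapes. Unless the action reduces to the Einstein–Hilbert action, the weak field of a star is not recovered as the coefficients go to zero, for almost every asymptotic metric and velocity of the star. Away from detailed balance, the linearized Einstein tensor outside the star is bounded below by a fraction of the tidal curvature, and this fraction does not depend on the size of the coefficients. At detailed balance, which we extend to the $t$ coefficients, an obstruction proportional to the binding energy appears at second order. The linearized field of the star is then not the first term of any family of exact solutions. For the $s$ couplings we also give conditions that exclude a regular Vainshtein limit at any field strength.

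## I. Introduction

Departures from local Lorentz and diffeomorphism symmetry are commonly described by an effective field theory (EFT) in which background tensors, called coefficients, couple to known fields [1]. Experiments in this framework rely on General Relativity (GR) being recovered when the coefficients are small. A small effect then gives a bound on a coefficient.

With explicit breaking the coefficients are prescribed, and the Bianchi identities impose four "no-go" constraints on the metric [1,2]. In the pure-gravity sector the linearized constraints generally restrict the curvature instead of fixing a gauge [3,4]. Counting suggests that the four extra metric components can still solve the constraints at nonlinear order [2,5], and solutions have been found in symmetric settings [6–8].

The closest work to ours is that of Bailey, O'Neal-Ault and Nilsson [9], who added trace couplings to the minimal action. For couplings to the Ricci scalar, and for the $s_{\mu\nu}$ components taken one at a time, they found scalar gravitational radiation unsuppressed by any coefficient. This resembles the van Dam–Veltman–Zakharov discontinuity [10]. They also identified a detailed-balance choice for which the linearized constraints disappear, and they did not solve its nonlinear constraints in general. They left open the role of the untraced $t$ coefficients, the near field, other index positions for the background, and the possibility of a Vainshtein mechanism [11].

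In this paper we treat the whole action of Ref. [9] with constant coefficients. We show that every nontrivial choice fails to reproduce the weak field of a star, for almost every asymptotic metric and stellar velocity. This includes detailed balance, where the failure is only postponed by one order.

Our main tool is Laue's identity for conserved currents [12], applied to the no-go constraint. Its use at second order follows the theory of linearization instability [13]. We also use the Stückelberg description of the background [3], and the expression of mass as a surface integral of curvature [14].

Section II derives the exact constraint. Section III treats the linearized limit, including arbitrary index positions. Section IV treats detailed balance and gives the main result. Section V addresses the Vainshtein mechanism, and Section VI summarizes.

The signature is $(-+++)$ and $\kappa=8\pi G_N$. Greek indices are spacetime indices and Latin indices $i,j,\ldots$ are spatial. Repeated spatial indices are summed with $\delta_{ij}$, and $\nabla^2$ is the flat Laplacian. The norm $|X|$ is the square root of the sum of squares of all components of $X$.

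## II. The minimal gravitational EFT and its exact constraint

We write the action of Ref. [9] with a parameter $\epsilon$ that sets the overall size of the coefficients:

$$
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,(R+\epsilon L)+S_M ,
$$

$$
L=R\,(-e_1u+e_2s^\alpha{}_\alpha+e_3t^\alpha{}_\alpha)+R^{\mu\nu}(e_4s_{\mu\nu}+e_5t_{\mu\nu})+e_6R^{\alpha\beta\gamma\delta}t_{\alpha\beta\gamma\delta}. \tag{1}
$$

Here $t_{\alpha\beta\gamma\delta}$ has the symmetries of the Riemann tensor and $t_{\mu\nu}=g^{\alpha\beta}t_{\mu\alpha\nu\beta}$. No trace is assumed to vanish. The components $u$, $s_{\mu\nu}$ and $t_{\alpha\beta\gamma\delta}$ are held fixed, and they are constant in a set of *preferred coordinates*. Matter is minimally coupled, so $\nabla_\mu T^{\mu\nu}=0$.

It helps to introduce the double dual of the Riemann tensor, with the sign convention

$$
P^{\alpha\beta}{}_{\gamma\delta}=\tfrac14\,\delta^{\alpha\beta\mu\nu}_{\gamma\delta\rho\sigma}R^{\rho\sigma}{}_{\mu\nu}. \tag{2}
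$$

This tensor has the symmetries of the Riemann tensor and determines it. It obeys $\nabla_\alpha P^{\alpha\beta\gamma\delta}=0$ and $P^{\alpha\beta}{}_{\gamma\beta}=-G^\alpha{}_\gamma$. A typical component is $P^{03}{}_{03}=R^{12}{}_{12}$. The identity

$$
P^{\alpha\beta\gamma\delta}t_{\alpha\beta\gamma\delta}=R^{\alpha\beta\gamma\delta}t_{\alpha\beta\gamma\delta}-4R^{\mu\nu}t_{\mu\nu}+R\,t^\alpha{}_\alpha
$$

then gives

$$
L=-e_1uR+e_4G^{\mu\nu}s_{\mu\nu}+e_6P^{\alpha\beta\gamma\delta}t_{\alpha\beta\gamma\delta}
+\lambda_1R\,s^\alpha{}_\alpha+\lambda_GG^{\mu\nu}t_{\mu\nu}+\lambda_RR\,t^\alpha{}_\alpha , \tag{3}
$$

where

$$
\lambda_1=e_2+\tfrac12e_4,\qquad \lambda_G=e_5+4e_6,\qquad \lambda_R=e_3+\tfrac12e_5+e_6 . \tag{4}
$$

Write the field equations as $\mathcal E^{\mu\nu}=\kappa T^{\mu\nu}$, with $\mathcal E^{\mu\nu}=G^{\mu\nu}$ at $\epsilon=0$. Dragging only the coefficients along a vector field $\xi$ changes $L$ by $2J^\mu{}_\nu\partial_\mu\xi^\nu$, where

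$$
\begin{aligned}
J^\mu{}_\nu={}&e_4G^{\mu\alpha}s_{\alpha\nu}+2e_6P^{\mu\beta\gamma\delta}t_{\nu\beta\gamma\delta}+\lambda_1R\,s^\mu{}_\nu\\
&+\lambda_G\left(G^{\mu\alpha}t_{\alpha\nu}+G^{\alpha\beta}t_{\alpha\nu\beta}{}^{\mu}\right)+2\lambda_RR\,t^\mu{}_\nu .
\end{aligned} \tag{5}
$$

The gravitational action is unchanged when the metric is dragged as well. For any metric, therefore,

$$
\sqrt{-g}\,\nabla_\mu\mathcal E^\mu{}_\nu=\epsilon\,\partial_\mu\!\left(\sqrt{-g}\,J^\mu{}_\nu\right). \tag{6}
$$

Every solution with $\epsilon\neq0$ thus satisfies, in preferred coordinates,

$$
\boxed{\partial_\mu\!\left(\sqrt{-g}\,J^\mu{}_\nu\right)=0.} \tag{7}
$$

This is the no-go constraint, written as a conservation law. It does not contain $\epsilon$.

Writing $s$ and $t$ for the full tensors, we distinguish three cases.

- (*i*) **Trivial:** $\lambda_1s$, $\lambda_Gt$, $\lambda_Rt$, $e_4s$ and $e_6t$ all vanish. The theory is GR with a rescaled Newton constant.
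- (*ii*) **Balanced:** $\lambda_1s$, $\lambda_Gt$ and $\lambda_Rt$ vanish, but $e_4s$ or $e_6t$ does not.
- (*iii*) **Unbalanced:** at least one of $\lambda_1s$, $\lambda_Gt$ and $\lambda_Rt$ is nonzero.

For $t=0$, case (*ii*) is the detailed balance of Ref. [9]. For $t\neq0$ it requires $e_5=-4e_6$ and $e_3=e_6$. Operators of the two balanced types are known from multi-scalar theories [15] and massive gravity [16].

Every constant Lorentzian metric solves the vacuum equations, so the asymptotic metric is a boundary condition. We specify it, together with the velocity of the star, by a *frame*. This is a basis $E_0,\ldots,E_3$ of constant vectors that is declared orthonormal at infinity, with $E_0$ the four-velocity of the star. In the linear coordinates adapted to the frame, the asymptotic metric is $\eta_{\mu\nu}$, the star is at rest, and the coefficients are still constant. We use these coordinates in Sections III and IV. "Stationary" means independent of $x^0$.

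## III. Linearized limit results

In this section $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and all curvatures are linearized. The Bianchi identities remove three of the terms in Eq. (5) from the divergence, and Eq. (7) becomes

$$
\partial^\mu\!\left(\lambda_Gt_{\alpha\nu\beta\mu}G^{\alpha\beta}+m_{\nu\mu}R\right)=0,\qquad
m_{\mu\nu}=\lambda_1s_{\mu\nu}+2\lambda_Rt_{\mu\nu}. \tag{8}
$$

For $t=0$ this is the linearized constraint of Ref. [9].

### A. A bound on the exterior curvature

Let $h_{\mu\nu}$ be a stationary solution that is smooth on a ball $B$ of radius $r$. We assume nothing about the source or the behavior outside the ball. Since $R=-\eta_{\alpha\beta}G^{\alpha\beta}$, Eq. (8) reads

$$
\partial_i\!\left(Q_{i\nu\alpha\beta}G^{\alpha\beta}\right)=0,\qquad
Q_{i\nu\alpha\beta}=\tfrac12\lambda_G(t_{\alpha\nu\beta i}+t_{\beta\nu\alpha i})-m_{\nu i}\eta_{\alpha\beta}. \tag{9}
$$

The part of $Q$ that multiplies $G^{00}$ is the $4\times3$ matrix

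$$
\mathsf A_{\nu j}=Q_{j\nu00}=\lambda_1s_{\nu j}+2\lambda_R\,t_{\nu kjk}+(\lambda_G-2\lambda_R)\,t_{\nu0j0}. \tag{10}
$$

If $\partial_iX^i=0$, then $X^j=\partial_i(x^jX^i)$. This gives Laue's identity,

$$
\int_BX^j\,d^3x=r\oint n_jn_iX^i\,dS , \tag{11}
$$

where $n_i$ is the unit normal to the boundary sphere. We apply it to three currents.

For $X^i=Q_{i\nu\alpha\beta}G^{\alpha\beta}$, it expresses $Q_{j\nu\alpha\beta}\int_BG^{\alpha\beta}$ as a surface integral.

For $X^i=G^{i\beta}$, it gives $\int_BG^{\alpha\beta}=r\oint Y^{\alpha\beta}dS$ for every component except $00$. Here

$$
Y^{kl}=n_kn_iG^{il},\qquad Y^{k0}=Y^{0k}=n_kn_iG^{i0},\qquad Y^{00}=0,
$$

so that $|Y|\le|G|$.

For $X^i=P^{0i0k}$, together with $G^{00}=-P^{0j0j}$, it gives

$$
\int_BG^{00}d^3x=-r\oint n_in_jP^{0i0j}dS=r\oint K\,dS . \tag{12}
$$

Here $K=R_{\hat\theta\hat\phi\hat\theta\hat\phi}$ is the sectional curvature of the plane tangent to the sphere.

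Combining the three identities, we find

$$
\mathsf A_{\nu j}\oint K\,dS=\oint\left(n_jn_iQ_{i\nu\alpha\beta}G^{\alpha\beta}-Q_{j\nu\alpha\beta}Y^{\alpha\beta}\right)dS . \tag{13}
$$

By the Cauchy–Schwarz inequality, each term in the integrand on the right has norm at most $|Q||G|$. If $\mathsf A\neq0$ and $\langle\cdot\rangle$ denotes the average over the sphere, then

$$
\boxed{\big\langle|G|\big\rangle\ \ge\ \frac{|\mathsf A|}{2|Q|}\,\big|\langle K\rangle\big| .} \tag{14}
$$

Outside a body of mass $M$, GR has $G_{\mu\nu}=0$ and $\langle K\rangle=2G_NM/r^3$. The ratio $|\mathsf A|/2|Q|$ does not depend on $\epsilon$. Hence no sequence of solutions approaches the GR curvature uniformly on any sphere enclosing the body, however small the coefficients become. The same bound holds for the time-averaged curvature of a periodic solution, because the identities we used are linear.

For $t=0$ the ratio is exactly $1/4$ whenever some $\lambda_1s_{\nu j}$ is nonzero. As an illustration, take an exterior field $h_{00}=2U$, $h_{ij}=2\gamma U\delta_{ij}$, with $U=G_NM/r$. Equation (14) requires $\sqrt6\,|1-\gamma|\ge|\gamma|/2$. This excludes $\gamma=1$. It allows the value $\gamma=1/2$ of the Brans–Dicke limit found in Refs. [9,17].

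### B. Other choices of background

The discontinuity does not depend on holding lower indices fixed. Let $L$ be any scalar that is linear in the Riemann tensor and algebraic in the metric and in constant coefficients, with any index positions. Equation (7) still holds, with $J$ linear in the curvature.

Suppose the linearized constraint $C_\nu=\partial_\mu J^\mu{}_\nu$ is not identically zero. For example, $L=k^{\alpha\beta\gamma\delta}R_{\alpha\beta\gamma\delta}$ with upper indices fixed gives $C_\nu=-\partial_\nu L$, which is nontrivial for every $k\neq0$ with Riemann symmetries.

The GR field of a static body with four-velocity $v$ is $h_{\mu\nu}=2U(\eta_{\mu\nu}+2v_\mu v_\nu)$. On this field $C_\nu=f_\nu(\partial)U$, where the $f_\nu$ are homogeneous cubic polynomials in the spatial derivatives.

The $f_\nu$ cannot vanish for all $v$. To see this, fix a spacelike wave vector $q$. Modulo gauge, a mode is determined by its restriction to the three-dimensional space $q^\perp$. The restrictions of $\eta+2v\otimes v$ with $v\perp q$ span all symmetric tensors there. Indeed, if $\operatorname{tr}X+2X(v,v)=0$ for all unit timelike $v\in q^\perp$, then $X=c\eta$ and $3c-2c=0$. So $f\equiv0$ for all $v$ would make $C_\nu$ vanish for all spacelike $q$, and hence identically. By analyticity, $f\neq0$ for almost every $v$.

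For such a $v$ there are two possibilities.

1. Some $f_\nu$ is not divisible by $\nabla^2$. Its harmonic part is then nonzero, so $f_\nu(\partial)|\vec x|^{-1}\not\equiv0$ away from the origin. Integrate $C_\nu$ against a suitable test function of $\vec x/r$ supported in the shell $r<|\vec x|<2r$, and move the derivative onto the test function.

2. We have $f_\nu(\partial)=b_{\nu j}\partial_j\nabla^2$ with $b\neq0$. Use
$$\int_Bx^jC_\nu\,d^3x=r\oint n_jn_iJ^i{}_\nu\,dS-\int_BJ^j{}_\nu\,d^3x .$$
Each component of $J$ is a constant combination of components $P^{k\beta\gamma\delta}$, and Eq. (11) turns their integrals into surface integrals. On the GR field of a smooth spherical body inside $B$, the left side equals $4\pi G_NM\,b_{\nu j}$.

In both cases we have a bounded linear functional of the curvature on the closed shell. It vanishes on every stationary solution that is smooth for $|\vec x|\le2r$. It does not vanish on the linearized Schwarzschild curvature $R^{(M)}$. Scaling with $r$ gives

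$$
\sup_{r\le|\vec x|\le2r}\left|R_{\alpha\beta\gamma\delta}-R^{(M)}_{\alpha\beta\gamma\delta}\right|\ \ge\ c\,\frac{G_N|M|}{r^3}, \tag{15}
$$

with $c>0$ independent of $\epsilon$, $r$ and $M$.

## IV. Detailed balance at second order

### A. An obstruction from the binding energy

In the balanced case Eq. (8) is empty. We now ask whether the linearized solutions approximate exact ones.

Fix $\epsilon\neq0$. Suppose that $(g_\sigma,T_\sigma)$ is a family of smooth exact solutions such that, as $\sigma\to0$,

$$
\frac{g_\sigma-\eta}{\sigma}\to h\quad\text{in }C^2_{\rm loc},\qquad
\frac{T^{\mu\nu}_\sigma}{\sigma}\to\rho\,\delta^\mu_0\delta^\nu_0\quad\text{in }C^0_{\rm loc}. \tag{16}
$$

We take $\rho(\vec x)\not\equiv0$ to be smooth with compact support. We take $h$ to be smooth and stationary, with $\partial^nh=O(r^{-1-n})$ for $n\le2$.

The stresses at order $\sigma^2$ are unrestricted. In GR, fluid stars with density of order $\sigma$ and pressure of order $\sigma^2$ form such families.

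Let $U$ be the decaying solution of $\nabla^2U=-\kappa\rho/2$, and define

$$
W_{ij}=\int\partial_iU\,\partial_jU\,d^3x,\qquad W=W_{kk}>0,\qquad
\Delta=\left|\frac{W_{ij}}W-\frac{\delta_{ij}}3\right| . \tag{17}
$$

Then $W/\kappa$ is the magnitude of the Newtonian binding energy, and $\Delta=0$ for a spherical body. Below, $C$ denotes constants that depend only on the couplings, the coefficients and the frame.

*Step 1.* In the balanced case only the first two terms of Eq. (5) remain. Since $G$ and $P$ are covariantly conserved, every metric satisfies $\partial_\mu(\sqrt{-g}J^\mu{}_\nu)=-\sqrt{-g}\,\mathcal C_\nu$, where

$$
\mathcal C_\nu=e_4s_{\nu\alpha}\Gamma^\alpha_{\mu\lambda}G^{\mu\lambda}
+4e_6t_{\nu\beta\gamma\delta}\Gamma^\gamma_{\mu\lambda}P^{\mu\beta\lambda\delta}. \tag{18}
$$

Each term is a connection times a curvature. Dividing $\mathcal C_\nu=0$ by $\sigma^2$ and letting $\sigma\to0$ gives $\mathcal C_\nu[h]=0$, where both factors are linearized in $h$. In particular,

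$$
I_{\nu j}[h]\equiv\int x^j\,\mathcal C_\nu[h]\,d^3x=0 . \tag{19}
$$

*Step 2.* We study $I$ as a functional of an arbitrary stationary $h$ with the stated falloff. Let $[\cdot]_2$ denote the coefficient of $\sigma^2$ for the metric $\eta+\sigma h$. Then $\mathcal C_\nu[h]=-\partial_i[\sqrt{-g}J^i{}_\nu]_2$, and the bracket is $O(r^{-4})$. Integrating by parts gives

$$
I_{\nu j}[h]=\int\left[\sqrt{-g}\,J^j{}_\nu\right]_2d^3x . \tag{20}
$$

A further integration by parts makes this a quadratic form in $\partial_ih_{\mu\nu}$ with constant coefficients.

The form is gauge invariant. A compactly supported $\xi^\gamma(\vec x)$ leaves the linearized curvature unchanged and adds $\partial_i\partial_l\xi^\gamma$ to $\Gamma^\gamma_{il}$. The change in $I$ is a sum of terms $\int x^jX^{il}\partial_i\partial_l\xi^\gamma$, where $X^{il}$ is $G^{il}$ or $P^{i\beta l\delta}$. These tensors are divergence free on both $i$ and $l$. Hence $\partial_i\partial_l(x^jX^{il})=0$, and each term vanishes.

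In momentum space, $I$ is therefore the integral of a quadratic form in the Fourier transform $\tilde h(\vec q)$. The form is of degree two in $\vec q$ and annihilates the gauge modes $q_{(\mu}\xi_{\nu)}$.

*Step 3.* The field $h$ solves the linearized equations with source $\rho$. The linearized operator is symmetric, because it comes from an action. Its divergence vanishes identically, by Eqs. (6) and (8). For each $\vec q\neq0$ it therefore maps the six-dimensional space of modes modulo gauge to the six-dimensional space of conserved sources.

At $\epsilon=0$ this map is invertible, and the solution is

$$
h^{\rm GR}_{00}=2U,\qquad h^{\rm GR}_{0i}=0,\qquad h^{\rm GR}_{ij}=2U\delta_{ij}. \tag{21}
$$

The map is homogeneous of degree two in $\vec q$, and the unit sphere is compact. It thus remains uniformly invertible for small $\epsilon$. Modulo gauge, we have $|\tilde h-\tilde h^{\rm GR}|\le C|\epsilon||\tilde U|$. The falloff puts $\partial h$ in $L^2$, so Step 2 and Plancherel's theorem give

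$$
\left|I[h]-I[h^{\rm GR}]\right|\le C|\epsilon|W . \tag{22}
$$

*Step 4.* By Step 2, $I[h^{\rm GR}]$ is a linear function of $W_{ij}$. Appendix A evaluates it for a spherical body. The result is $\tfrac13W\mathsf B_{\nu j}$, where

$$
\boxed{\mathsf B_{\nu j}=e_4s_{\nu j}+16e_6\,t_{\nu kjk}+4e_6\,t_{\nu0j0}.} \tag{23}
$$

For a general body it follows that $|I[h^{\rm GR}]-\tfrac13W\mathsf B|\le CW\Delta$. Combining this with Eqs. (19) and (22), and dividing by $W$, we obtain

$$
|\mathsf B|\le C\,(|\epsilon|+\Delta). \tag{24}
$$

If $\mathsf B\neq0$, this inequality fails for small $|\epsilon|$ and small $\Delta$. For such coefficients and bodies, no family (16) exists. The linearized solution lies within $O(\epsilon)$ of GR, but it is not the first term of any family of exact solutions.

Bounded time-dependent gauge modes do not help. Suppose that only the curvature of $h$ is stationary, and that the falloff holds for $n\le3$ uniformly in $x^0\ge0$. Equation (18) is then linear in $\Gamma$ with stationary coefficients. A subsequence of the time averages of $h$ converges in $C^2_{\rm loc}$ to a stationary field. This field has the same curvature and obeys the same constraint, so the steps above apply to it.

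### B. Dependence on the frame

It remains to show that $\mathsf A$ or $\mathsf B$ is nonzero. By Eqs. (10) and (23), the $11$ component of either matrix has the form

$$
a\,s(E_1,E_1)+b\sum_{k=2,3}t(E_1,E_k,E_1,E_k)+c\,t(E_1,E_0,E_1,E_0). \tag{25}
$$

For $\mathsf A$ we have $(a,b,c)=(\lambda_1,\,2\lambda_R,\,\lambda_G-2\lambda_R)$. For $\mathsf B$ we have $(a,b,c)=(e_4,\,16e_6,\,4e_6)$.

Expression (25) is a polynomial in the components of the frame. Suppose it vanishes identically. Setting $E_0=E_2=E_3=0$ gives $as=0$. Restoring $E_2$, and then $E_0$, gives $bt=0$ and $ct=0$, because a tensor with Riemann symmetries is determined by the values $t(x,y,x,y)$.

So $\mathsf A_{11}$ is a nonzero polynomial in every unbalanced case, and $\mathsf B_{11}$ is a nonzero polynomial in every balanced case. A nonzero polynomial vanishes only on a closed set of measure zero. We have proved our main result.

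> Fix any nontrivial couplings and constant coefficients in the action (1). For all frames outside a closed set of measure zero, one of the following holds.
>
> - The theory is unbalanced. For every $\epsilon\neq0$, every smooth stationary linearized solution obeys Eq. (14), with a positive constant independent of $\epsilon$.
> - The theory is balanced. There is an $\epsilon_0>0$ such that no family of exact solutions (16) exists for $0<|\epsilon|<\epsilon_0$ and $\Delta<\epsilon_0$.
>
> In neither case is the weak GR field of a spherical star recovered as $\epsilon\to0$.

Appendix B describes the exceptions when the asymptotic metric is fixed and only the velocity varies.

## V. Absence of a regular Vainshtein limit

So far the field has been weak at fixed $\epsilon$. A Vainshtein mechanism concerns the opposite order of limits. There $\epsilon\to0$ at fixed field strength, and the extra modes are allowed to be large. We study this limit for $t=0$ and arbitrary $e_1$, $e_2$ and $e_4$.

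Regard the preferred coordinates as four Stückelberg scalars $X^a$, so that $s_{\mu\nu}=s_{ab}\,\partial_\mu X^a\partial_\nu X^b$. Let $\psi$ be any constant linear combination of the four functions $s_{ab}X^b$. Equation (7) becomes

$$
\nabla_\mu\!\left(Z^{\mu\nu}\partial_\nu\psi\right)=0,\qquad
Z^{\mu\nu}=e_4G^{\mu\nu}+\lambda_1Rg^{\mu\nu}. \tag{26}
$$

We call a GR solution a *regular limit* on a region if there are exact solutions $(g_\epsilon,X_\epsilon)$, with $\epsilon\neq0$ tending to zero, that converge in $C^2_{\rm loc}$ to that metric and to a map $X$ with invertible differential. The map $X$ may be far from the identity.

Equation (26) contains no $\epsilon$, so it holds in the limit in the sense of distributions. For a perfect fluid, the limit has $G^{\mu\nu}=\kappa T^{\mu\nu}$ and $R=\kappa(\rho-3p)$.

### A. The surface of a star

Suppose that $\lambda_1\neq0$ and that $s_{ab}$ is invertible. By the Bianchi identity, Eq. (26) reads

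$$
\lambda_1\nabla^\mu R\,\partial_\mu\psi=-Z^{\mu\nu}\nabla_\mu\nabla_\nu\psi . \tag{27}
$$

The gradients $\partial_\mu\psi$ span the cotangent space. Hence $R$ is $C^1$, and locally $|\partial R|\le C|G|$, where $C$ now depends on the solution.

Consider a point on the surface of a star. Suppose that nearby the fluid velocity is bounded and $0\le p\le w\rho$ with $w<1/3$. Then $|G|\le C|R|$, and so $|\partial R|\le C|R|$.

Since $R=0$ in the vacuum, Gronwall's inequality gives $R=0$ on a neighborhood of the point. This contradicts $\rho>0$ inside. The star is therefore not a regular limit on any neighborhood of that point, whether or not it is static.

For $e_4=0$ the argument also works at finite $\epsilon$. In preferred coordinates the constraint is $\partial_\mu(\sqrt{-g}Rg^{\mu\nu})=0$, which gives $|\partial R|\le C|\partial g||R|$. Suppose that $g\to\eta$, $\partial g=O(r^{-2})$ and $R\to0$ at spatial infinity. Integrating inward along rays gives $R\equiv0$. For invertible $s_{\mu\nu}$ and $t=0$, this proves the condition $R=0$ that Ref. [9] adopted on grounds of plausibility.

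### B. Stationary backgrounds

Now take a static star with compact connected support and metric $-N^2(dx^0)^2+\gamma_{ij}dx^idx^j$. Let the region contain the whole star over an interval of time. Write $D$ and $dV$ for the gradient and volume element of $\gamma$, and measure $|D\psi|$ with $\gamma$.

For every $C^1$ function $f$ of compact support in time, Eq. (26) gives

$$
\int dx^0\!\int dV\left(N^{-1}Z_\parallel\,\dot f\dot\psi+NZ_\perp\,Df\cdot D\psi\right)=0, \tag{28}
$$

where

$$
Z_\parallel=e_4\rho-\lambda_1(\rho-3p),\qquad Z_\perp=e_4p+\lambda_1(\rho-3p). \tag{29}
$$

No spatial boundary term arises, because $Z^{\mu\nu}$ vanishes outside the star.

Suppose the background is stationary, meaning that $\partial_0X^a$ is constant. Choose $f$ to be a function of time multiplied by the time-independent part of $\psi$. The first term in Eq. (28) integrates to zero, which leaves

$$
\boxed{\int NZ_\perp\,|D\psi|^2\,dV=0.} \tag{30}
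$$

If $Z_\perp$ is nonzero and of one sign inside the star, then $D\psi=0$ there for every $\psi$. All the gradients $d\psi$ are then proportional to $dx^0$. Since $dX$ is invertible, $s_{ab}$ has rank at most one. For rank two or more there is no stationary regular limit.

The sign condition holds in these cases:

- At detailed balance, whenever $p>0$.
- For $e_2=0$ and $e_4\ne0$, whenever $p<\rho$, since $Z_\perp=\tfrac12e_4(\rho-p)$.
- For any $\lambda_1\neq0$, whenever $|e_4-3\lambda_1|\,p<|\lambda_1|\,\rho$.

### C. Time-dependent backgrounds at detailed balance

For $\lambda_1=0$ and $e_4\neq0$ we can drop the assumption that the background is stationary. In this case $Z_\parallel=e_4\rho$ and $Z_\perp=e_4p$. We take $\rho$ and $p$ positive inside the star. Suppose some $\psi$ obeys $0<c_1\le|D\psi|\le c_2$ throughout the star for $0\le x^0\le\mathcal T$.

Let $\bar\psi(x^0)$ be the mean of $\psi$ with weight $\rho/N$. Taking $f=f(x^0)$ in Eq. (28) shows that $\dot{\bar\psi}$ is constant. So $\phi=\psi-\bar\psi$ also satisfies Eq. (28).

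Define $F=\int\rho N^{-1}\phi^2\,dV$. Taking $f$ to be a function of time multiplied by $\phi$ gives

$$
\tfrac12\ddot F=\int\left(\rho N^{-1}\dot\phi^2+Np\,|D\psi|^2\right)dV\ \ge\ c_1^2\int Np\,dV . \tag{31}
$$

If $d$ is the intrinsic diameter of the star, we also have $0\le F\le c_2^2d^2\int\rho N^{-1}dV$. Inserting both bounds in

$$
F(0)+F(\mathcal T)-2F(\mathcal T/2)\ge\tfrac14\mathcal T^2\min\ddot F
$$

gives

$$
\boxed{\mathcal T\le2\,\frac{c_2}{c_1}\,d\left(\frac{\int\rho N^{-1}dV}{\int Np\,dV}\right)^{1/2}.} \tag{32}
$$

For a Newtonian star of radius $R_*$ whose density decreases outward, the virial theorem gives $\int p\,dV\ge G_NM^2/5R_*$. Then

$$
\mathcal T\le4\sqrt5\,\frac{c_2}{c_1}\sqrt{\frac{R_*^3}{G_NM}} .
$$

For the Sun this is about four hours, multiplied by the allowed distortion $c_2/c_1$. A background that remains bounded and nondegenerate in this sense cannot accompany a static GR star indefinitely.

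## VI. Summary and discussion

We wrote the no-go constraint of the minimal explicit-breaking EFT as the conservation law (7) and applied it to a star. Table I collects the results.

| Couplings | Regime | Condition | Result |
|---|---|---|---|
| Unbalanced, all $s$ and $t$ | Linearized | $\mathsf A\neq0$ | Order-one deviation, Eq. (14) |
| Any index positions | Linearized | $C_\nu\not\equiv0$, almost every velocity | Order-one deviation, Eq. (15) |
| Balanced, all $s$ and $t$ | Second order | $\mathsf B\neq0$, small $\epsilon$ and $\Delta$ | No weak-field family, Eq. (24) |
| $t=0$, $\lambda_1\neq0$ | Any field strength | $s$ invertible | No regular limit at the surface |
| $t=0$ | Any field strength | Rank $s\ge2$, $Z_\perp$ of one sign | No stationary regular limit, Eq. (30) |
| $t=0$, balanced | Any field strength | $c_1\le\lvert D\psi\rvert\le c_2$ | Finite lifetime, Eq. (32) |

*Table I. Obstructions to recovering a GR star.*

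The discontinuity found in Ref. [9] for particular couplings is thus a property of the whole minimal action. It appears in the static field, and it occurs for the untraced $t$ coefficients.

Detailed balance does not remove it. For $t=0$ the balanced linearized equations agree with those used for spontaneous breaking [9,18]. With explicit breaking, however, their stellar solutions do not extend to the next order in a generic frame. Experimental limits derived from those equations therefore cannot be assumed to carry over to the explicit-breaking theory.

Our arguments leave some cases open. Special frames can escape. For example, if only $s_{00}$ is nonzero and the metric is static in the same coordinates, then $J^j{}_\nu=0$ and Eq. (7) holds identically. Section V does not cover the $t$ couplings, or singular limits in which the Stückelberg map diverges or collapses inside matter. We have also not treated position-dependent coefficients, or extra terms such as a graviton mass that give the Stückelberg fields their own stiffness. A viable explicit-breaking model built on these curvature couplings would have to leave our hypotheses in some such way.

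## Appendix A: The second-order integrals

Take the metric

$$
-N^2(dx^0)^2+\chi^4d\vec x^{\,2},\qquad N=1-\sigma U,\qquad \chi=1+\tfrac12\sigma U .
$$

Its first-order term is $h^{\rm GR}$. Its second-order terms are $O(r^{-2})$ and do not enter $\mathcal C_\nu$ at order $\sigma^2$. We may therefore use it in Eq. (20).

For a static metric,

$$
P^{0i}{}_{0i}=\tfrac12\,{}^{(3)}\!R,\qquad
P^{ij}{}_{ij}=-\frac{2D^2N}N,\qquad
G^i{}_i=-P^{0i}{}_{0i}-P^{ij}{}_{ij}.
$$

Here ${}^{(3)}\!R=-8\chi^{-5}\nabla^2\chi$, $D^2N=\chi^{-6}\partial_i(\chi^2\partial_iN)$ and $\sqrt{-g}=N\chi^6$. Raising indices gives

$$
\begin{aligned}
\sqrt{-g}\,P^{0i0i}&=4N^{-1}\chi^{-3}\nabla^2\chi,\\
\sqrt{-g}\,P^{ijij}&=-2\chi^{-8}\partial_i(\chi^2\partial_iN),\\
\sqrt{-g}\,G^{ii}&=4N\chi^{-3}\nabla^2\chi+2\chi^{-4}\partial_i(\chi^2\partial_iN).
\end{aligned} \tag{A1}
$$

Up to multiples of $\partial_i(U\partial_iU)$, whose integral vanishes, the terms of order $\sigma^2$ are

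$$
-U\nabla^2U,\qquad -8U\nabla^2U,\qquad (-5+4)\,U\nabla^2U .
$$

Their integrals are $W$, $8W$ and $W$. For spherical $U$ the untraced integrals are isotropic tensors, so

$$
\begin{aligned}
\int[\sqrt{-g}\,G^{jk}]_2\,d^3x&=\int[\sqrt{-g}\,P^{0j0k}]_2\,d^3x=\tfrac13W\delta_{jk},\\
\int[\sqrt{-g}\,P^{jkml}]_2\,d^3x&=\tfrac43W(\delta_{jm}\delta_{kl}-\delta_{jl}\delta_{km}).
\end{aligned} \tag{A2}
$$

Components with an odd number of time indices vanish. Equation (5) then gives

$$
J^j{}_\nu=e_4G^{jk}s_{k\nu}+4e_6P^{0j0k}t_{\nu0k0}+2e_6P^{jkml}t_{\nu kml}.
$$

Substituting Eq. (A2) yields $I_{\nu j}=\tfrac13W\mathsf B_{\nu j}$, with $\mathsf B$ as in Eq. (23).

## Appendix B: Exceptions at a fixed asymptotic metric

Fix $\eta_{\mu\nu}$ and vary only the four-velocity $v=E_0$. Using $t_{\nu kjk}=t_{\nu j}+t_{\nu0j0}$, both matrices take the form $a_{\nu j}+b_{\nu0j0}$, with

$$
\begin{aligned}
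\mathsf A:&\quad a_{\mu\nu}=m_{\mu\nu}, & b_{\alpha\beta\gamma\delta}&=\lambda_Gt_{\alpha\beta\gamma\delta},\\
\mathsf B:&\quad a_{\mu\nu}=e_4s_{\mu\nu}+16e_6t_{\mu\nu}, & b_{\alpha\beta\gamma\delta}&=20e_6t_{\alpha\beta\gamma\delta}.
\end{aligned} \tag{B1}
$$

Suppose such a matrix vanishes for every $v$. Its $\nu=0$ components say that every timelike vector is an eigenvector of $a$, so $a=c\eta$ for some constant $c$. Define

$$
b'_{\alpha\beta\gamma\delta}=b_{\alpha\beta\gamma\delta}-c\,(\eta_{\alpha\gamma}\eta_{\beta\delta}-\eta_{\alpha\delta}\eta_{\beta\gamma}).
$$

The remaining components say that $b'(w,v,w,v)=0$ for all timelike $v$ and all $w$. Hence $b'=0$. The matrix is therefore nonzero for almost every velocity unless

$$
a_{\mu\nu}=c\,\eta_{\mu\nu},\qquad
b_{\alpha\beta\gamma\delta}=c\,(\eta_{\alpha\gamma}\eta_{\beta\delta}-\eta_{\alpha\delta}\eta_{\beta\gamma}). \tag{B2}
$$

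For $\mathsf A$, substituting Eq. (B2) makes Eq. (8) vanish identically. Conversely, if Eq. (8) vanishes identically, evaluating it on the field (21) gives $\mathsf A=0$ for every $v$. So Eq. (B2) classifies all cases in which the linearized constraint is empty. Apart from detailed balance, these cases tune the coefficients against the asymptotic metric, and Section IV B shows that a generic change of that metric undoes the tuning.

For $\mathsf B$, the only nontrivial exception is a single family in which $e_4s$ and $e_6t$ are both Lorentz invariant, with a fixed ratio.

For $t=0$, Eq. (B2) forces $c=0$. The main result then holds for every asymptotic metric. It holds for every velocity as well, unless $s_{00}$ is the only nonzero component in the rest frame of the star.

## References

[1] V. A. Kostelecký, Phys. Rev. D **69**, 105009 (2004).

[2] R. Bluhm, Phys. Rev. D **91**, 065034 (2015).

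[3] R. Bluhm, H. Bossi and Y. Wen, Phys. Rev. D **100**, 084022 (2019).

[4] V. A. Kostelecký and Z. Li, Phys. Rev. D **103**, 024059 (2021).

[5] R. Bluhm, arXiv:2603.04079.

[6] Y. Bonder and C. Peterson, arXiv:2001.09217.

[7] K. O'Neal-Ault, Q. G. Bailey and N. A. Nilsson, arXiv:2009.00949.

[8] C. Riquelme, C. M. Reyes and A. F. Santos, arXiv:2601.20003.

[9] Q. G. Bailey, K. O'Neal-Ault and N. A. Nilsson, arXiv:2407.04918.

[10] H. van Dam and M. Veltman, Nucl. Phys. B **22**, 397 (1970); V. I. Zakharov, JETP Lett. **12**, 312 (1970).

[11] A. I. Vainshtein, Phys. Lett. B **39**, 393 (1972); E. Babichev and C. Deffayet, Class. Quantum Grav. **30**, 184001 (2013).

[12] M. Laue, Ann. Phys. (Leipzig) **35**, 524 (1911).

[13] A. E. Fischer and J. E. Marsden, Bull. Amer. Math. Soc. **79**, 997 (1973); V. Moncrief, J. Math. Phys. **17**, 1893 (1976).

[14] A. Ashtekar and R. O. Hansen, J. Math. Phys. **19**, 1542 (1978).

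[15] T. Kobayashi, N. Tanahashi and M. Yamaguchi, arXiv:1308.4798; S. Ohashi, N. Tanahashi, T. Kobayashi and M. Yamaguchi, arXiv:1505.06029.

[16] R. Kimura and D. Yamauchi, arXiv:1308.0523.

[17] C. M. Reyes and M. Schreck, arXiv:2202.11881.

[18] Q. G. Bailey and V. A. Kostelecký, Phys. Rev. D **74**, 045001 (2006).
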